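\documentclass[11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in,centering]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{propositionC}{Proposition C}
\newcommand{\Pp}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\m}{\mathfrak m}

\title{The genus of self-dual curves and hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We bound the genus of a projective variety in terms of its conormal
variety. In characteristic zero, a self-dual plane curve of degree $d$
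has geometric genus at most $d^{3/2}$. In odd characteristic $p$, the
maximal genus of a reflexive self-dual plane curve of large degree $d$
divisible by $3p$ is exactly $1+d(d-3)/(3p)$.

Over $\C$, we prove that an arbitrary projective variety of dimension
$m$ has geometric genus $O_m(e^{2-1/(m+1)})$, where $e$ is the sum of
its polar degrees. We construct self-dual hypersurfaces showing that
the exponent cannot be taken below $2-2/(m+2)$.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection*{Notation and conventions}
The ground field $k$ is algebraically closed of characteristic $p\ne2$,
where $p=0$ is allowed. In Sections~3 and~4 we take $k=\C$. Varieties
are reduced and irreducible. The degree of an affine variety is the
degree of its projective closure.

Let $X\subsetneq\Pp^N$ be a variety of dimension $m\ge1$. Its
\emph{conormal variety} $\widehat X\subset\Pp^N\times(\Pp^N)^\vee$ is
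the closure of the set of pairs consisting of a smooth point of $X$ and
a hyperplane tangent to $X$ there. The image of $\widehat X$ in the
second factor is the dual variety $X^\vee$. If $H_1,H_2$ are the
hyperplane classes of the two factors, the \emph{polar degrees} of $X$
are
\[
\delta_i(X)=H_1^{m-i}H_2^{N-1-m+i}\cdot\widehat X,\qquad 0\le i\le m.
\]
We put $e(X)=\delta_0(X)+\dots+\delta_m(X)$. Over $\C$, this is the
Euclidean distance degree of $X$ in general coordinates
\cite[Theorem~5.4]{dhost}.

The variety $X$ is \emph{reflexive} if it has the same conormal variety
as $X^\vee$. This always holds when $p=0$, and a plane curve other than
a line is reflexive exactly when its Gauss map is separable
\cite{kleiman}. A reflexive plane curve $C$ has $e(C)=d+d^*$, where $d$
is its degree and $d^*=\deg C^\vee$ is its \emph{class}. We call $X$
\emph{self-dual} if a projective isomorphism
$\Pp^N\to(\Pp^N)^\vee$ carries $X$ onto $X^\vee$. An isomorphism given
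by a symmetric matrix is a \emph{polarity}.

The genus of a curve means the genus of its normalization. The
geometric genus $p_g(X)$ of a complex variety is the dimension of the
space of holomorphic forms of top degree on a smooth projective model.
We write $f\lesssim g$ if $f\le cg$ with $c$ depending only on the
dimensions involved.

\subsection*{Main results}

Fedorov \cite{fedorov} recently gave a construction of all reflexive
self-dual plane curves and determined which abstract curves are their
normalizations. He also found complex self-dual curves of degree $d$
whose genus grows like $d^{4/3}$. This raises the analogue of
Castelnuovo's problem: how large can the genus of a self-dual curve of
given degree be? The classical restrictions are quadratic. For example,
if $d=d^*$ and the singularities are nodes and ordinary cusps, then
Pl\"ucker's formulas allow any genus up to $(d-2)(d-3)/6$.

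The question has a counterpart for all projective varieties. The bounds
of Castelnuovo, Harris \cite{harris81} and Zak \cite{zak} involve the
degree $d$, and for $m$-dimensional varieties they have order $d^{m+1}$.
The hypersurfaces of largest genus are smooth, and their duals have very
large degree. One may ask what happens when all polar degrees are
bounded and the singularities are arbitrary.

Our first theorem solves the problem for self-dual curves in odd
characteristic, exactly for large $d$ divisible by $3p$ and hence
asymptotically in general. It also shows that in characteristic zero the
growth is not quadratic.

\begin{theoremA}
Let $C$ be a reflexive plane curve of degree $d\ge2$, class $d^*$ and
genus $g$.
\begin{enumerate}
\item[\textup{(i)}] If $p=0$, then $g\le d\sqrt{2d^*}$. If moreover
$d=d^*$, in particular if $C$ is self-dual, then
\[
g\le d^{3/2}.
\]
\item[\textup{(ii)}] If $p>2$ and $d=d^*$, then
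$g\le d^{3/2}+d^2/(3p)$. If moreover $d\ge625p^2$, then
\[
g\le1+\frac{d(d-3)}{3p}.
\]
\end{enumerate}
For $p>2$ and every positive multiple $d$ of $3p$, there is a reflexive
plane curve of degree $d$ and genus $1+d(d-3)/(3p)$ that is self-dual
under a polarity.
\end{theoremA}

The bound $d^{3/2}$ is smaller than $(d-2)(d-3)/6$ for $d\ge46$. Thus,
for large $d$, almost all genera that Pl\"ucker's formulas permit when
$d=d^*$ do not occur over $\C$.

In higher dimension, the bounds in terms of the degree give only
$p_g(X)\lesssim e(X)^{m+1}$. In fact the exponent is less than two in
every dimension.

\begin{theoremB}
For every $m\ge1$ there is a constant $c_m$ such that every complex
projective variety $X\subsetneq\Pp^N$ of dimension $m$ satisfies
\[
p_g(X)\le c_m\,e(X)^{2-\frac1{m+1}}.
\]
\end{theoremB}

The number two cannot be replaced by a smaller exponent valid in all
dimensions, even for self-dual varieties.

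\begin{propositionC}
For every $m\ge1$ there are complex hypersurfaces $X\subset\Pp^{m+1}$,
self-dual under a polarity, with $e(X)$ arbitrarily large and
\[
p_g(X)\gtrsim\frac{e(X)^{2-\frac2{m+2}}}{\log e(X)}.
\]
\end{propositionC}

We do not determine the optimal exponent over $\C$ for a fixed $m$. It
lies between $2-2/(m+2)$ and $2-1/(m+1)$. For plane curves, it lies
between Fedorov's $4/3$ and $3/2$.

The upper bounds rest on one observation. A conormal variety is
Legendrian, so each of its equations gives a vector field tangent to it,
and equations of low degree give vector fields with few poles. The idea
of lifting plane curves to a threefold and placing the lifts on a surface
of low degree was used by Ellenberg, Solymosi and Zahl \cite{esz} to bound
tangencies, also with exponent $3/2$. Koll\'ar \cite{kollar} related
incidence bounds to the genus of space curves. The term $d^2/p$ has a
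counterpart in Lewko's incidence theorem \cite{lewko}. Genus bounds for
curves tangent to a given vector field were proved by Esteves and Kleiman
\cite{ek}. In higher dimension we also use Walsh's converse to B\'ezout's
inequality \cite{walsh} and Bogomolov's argument with closed holomorphic
forms \cite{bogomolov}. The examples in Proposition~C are abelian covers
built from the Horn--Kapranov uniformization \cite{kapranov}. They extend
the cyclic covers of $\Pp^1$ used in \cite{fedorov}.

Section~1 contains two lemmas on vector fields. Theorem~A is proved in
Section~2, Theorem~B in Section~3, and Proposition~C in Section~4.

\medskip
\noindent\textbf{AI usage.}
This paper, including its proofs, was produced by an AI system.

\section{Vector fields on Legendrian varieties}

\subsection{Hamiltonian vector fields}
Let $\mathcal I\subset\Pp^{m+1}\times(\Pp^{m+1})^\vee$ be the variety of
incident pairs. We use the chart
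\begin{equation}\label{eq:chart}
\bigl([1:x:z],\,[x\cdot v-z:-v:1]\bigr),\qquad x,v\in\A^m,\quad z\in\A^1.
\end{equation}
The contact form of $\mathcal I$ is a section of
$\Omega_{\mathcal I}(1,1)$, and on this chart it is
$\theta=dz-v\cdot dx$. Put $\mathcal H=\ker\theta$. A variety
$\Lambda\subset\A^{2m+1}$ of dimension $m$ is \emph{Legendrian} if
$\theta$ restricts to zero on its smooth locus. The part of the conormal
variety of a hypersurface lying in the chart is Legendrian.

The vector fields
\[
A_i=\partial_{x_i}+v_i\partial_z,\qquad B_i=\partial_{v_i}
\]
form a basis of $\mathcal H$. Their only nonzero brackets are
$[B_i,A_i]=\partial_z$. For a polynomial $P$ we have
\begin{equation}\label{eq:dP}
dP=\sum_i\bigl((A_iP)\,dx_i+(B_iP)\,dv_i\bigr)+(\partial_zP)\,\theta .
\end{equation}
Define
\[
\xi_P=\sum_i\bigl((B_iP)A_i-(A_iP)B_i\bigr).
\]
The coefficients of $\xi_P$ have degree at most $\deg P$.

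Below, tangent and conormal spaces of a variety are taken at its generic
point, so they are vector spaces over its function field.

\begin{lemma}\label{lem:ham}
Let $\Lambda$ be Legendrian, with ideal $I(\Lambda)$, and let
$P\in I(\Lambda)$.
\begin{enumerate}
\item[\textup{(a)}] The field $\xi_P$ is tangent to $\Lambda$. The rule
$dP\mapsto\xi_P$ defines a linear map from the conormal space of
$\Lambda$ onto its tangent space, with kernel spanned by $\theta$.
\item[\textup{(b)}] Suppose that $dP=f\theta$ along $\Lambda$, with
$f\ne0$. Then the polynomials $A_iP$ and $B_iP$ lie in $I(\Lambda)$, and
the fields $\xi_{A_iP}$, $\xi_{B_iP}$ span the tangent space of $\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
The form $d\theta=\sum dx_i\wedge dv_i$ is nondegenerate on $\mathcal H$,
and $\xi_P$ is characterized by $d\theta(\xi_P,\cdot)=dP$ on
$\mathcal H$. The tangent space of $\Lambda$ is a Lagrangian subspace of
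$\mathcal H$, so it equals its own orthogonal complement. This gives (a).

In the situation of (b), formula \eqref{eq:dP} shows that $A_iP$ and
$B_iP$ vanish on $\Lambda$ and that $\partial_zP=f$ there. Consider the
$2m\times2m$ matrix $M=(EE'P)|_\Lambda$, where $E$ and $E'$ run over the
fields $A_i,B_i$. By the bracket relations, $M-M^T$ is $f$ times a
standard symplectic matrix. Hence $M$ has rank at least $m$. Its columns
are the restrictions to $\mathcal H$ of the differentials $d(E'P)$, so
the fields $\xi_{E'P}$ span a space of dimension at least $m$.
\end{proof}

\subsection{Vector fields on singular curves}
In characteristic zero, a vector field on a curve lifts to the
normalization \cite{seidenberg}. In characteristic $p$ the lift may have
poles, but each pole forces a large singularity.

\begin{lemma}\label{lem:poles}
Let $\Lambda$ be an integral projective curve of genus $g$ and arithmetic
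genus $p_a$. Let $L$ be a line bundle and $\xi:\Omega_\Lambda\to L$ a
nonzero homomorphism. Then $2g-2\le\deg L+\epsilon$, where
\begin{equation}\label{eq:eps}
\epsilon=0\quad\text{if }p=0,\qquad
\epsilon=\frac{2(p_a-g)}{p-1}\quad\text{if }p>0.
\end{equation}
\end{lemma}

\begin{proof}
Let $\nu:\widetilde\Lambda\to\Lambda$ be the normalization. We regard
$\xi$ as a nonzero rational section of
$T_{\widetilde\Lambda}\otimes\nu^*L$. It suffices to show that it has at
most $\epsilon$ poles, counted with multiplicity.

Suppose that $\xi$ has a pole of order $n-1\ge1$ at a point $y$. After
trivializing $L$, it becomes a derivation of $\cO=\cO_{\Lambda,\nu(y)}$.
The orders at $y$ of the nonzero elements of $\cO$ form a semigroup $S_y$
containing all large integers. If $f\in\cO$ has order $s$ and $s\ne0$ in
$k$, then $\xi f\in\cO$ has order $s-n$. Repeating this step, we find
that
\[
S_y\subset\{pi+nj:i,j\ge0\}.
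\]
This is impossible if $p=0$. If $p>0$, it shows that $n$ is prime to $p$.
By Sylvester's formula, $S_y$ then omits at least $(n-1)(p-1)/2$ positive
integers.

Let $t_y$ be a local parameter at $y$. For each $y$ and each omitted
value $j$, take the element of the completed normalization equal to
$t_y^j$ on the branch $y$ and to zero on the other branches. These
elements are linearly independent in
$\nu_*\cO_{\widetilde\Lambda}/\cO_\Lambda$, which has length $p_a-g$.
Summing over $y$ gives the required bound.
\end{proof}

\section{The genus of plane curves}

In Sections~2.1--2.3, $C$ is as in Theorem~A, $\Lambda=\widehat C$ is its
conormal curve, and $p_a$ is the arithmetic genus of $\Lambda$. The curve
$\Lambda$ maps birationally onto $C$ and onto $C^\vee$. Neither of these
is a line, so $\Lambda$ meets the chart \eqref{eq:chart}. The restriction
of $\cO(a,b)$ to $\Lambda$ has degree $ad+bd^*$. The number $\epsilon$ is
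given by \eqref{eq:eps}.

\subsection{Surfaces containing the conormal curve}
For $a,b\ge0$, put $V_{a,b}=H^0(\mathcal I,\cO(a,b))$. Then
\[
\dim V_{a,b}=\tfrac12(a+1)(b+1)(a+b+2).
\]
The complement of the chart consists of two prime divisors, of classes
$(1,0)$ and $(0,1)$. We identify $V_{a,b}$ with the space of polynomials
in $x,z,v$ having poles of order at most $a$ and $b$ along them. It is
spanned by the products of $a$ elements of
$V_{1,0}=\langle1,x,z\rangle$ and $b$ elements of
$V_{0,1}=\langle1,v,xv-z\rangle$.

\begin{proposition}\label{prop:surface}
If a nonzero element of $V_{a,b}$ vanishes on $\Lambda$, then
\[
2g-2\le(a-1)d+(b-1)d^*+|d-d^*|+\epsilon .
\]
\end{proposition}

\begin{proof}
Give $x,v,z$ the weights $1,1,2$. Choose a nonzero $P\in V_{a,b}$
vanishing on $\Lambda$ and of least weighted degree. The derivations
\[
\partial_x,\qquad\partial_z,\qquad\partial_v+x\partial_z
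\]
span the tangent space at every point of the chart. They lower the
weighted degree, and they preserve $V_{1,0}$ and $V_{0,1}$, hence also
$V_{a,b}$. If $dP$ were zero along $\Lambda$, all three would annihilate
$P$, by minimality. As $P$ is nonconstant, we would have $p>0$ and $P=Q^p$.
But then $Q$ would lie in $V_{a,b}$, vanish on $\Lambda$, and have smaller
weighted degree. Therefore $dP\ne0$ along $\Lambda$.

The field $A=A_1$ annihilates $V_{0,1}$ and maps $V_{1,0}$ into
$V_{0,1}$. The field $B=B_1$ annihilates $V_{1,0}$ and maps $V_{0,1}$
into $V_{1,0}$. Thus $AP\in V_{a-1,b+1}$ and $BP\in V_{a+1,b-1}$, where a
space with a negative index is zero. By Lemma~\ref{lem:ham}, one of the
polynomials $P$, $AP$, $BP$ vanishes on $\Lambda$ and has a Hamiltonian
field that is nonzero on $\Lambda$. Denote it by $P'$, and let $(a',b')$
be its bidegree in the list above.

Since $P'$ vanishes on $\Lambda$, its differential is a global section of
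$\Omega_{\mathcal I}(a',b')|_\Lambda$. The form $d\theta$ identifies
$\mathcal H^\vee$ with $\mathcal H(-1,-1)$. Hence $\xi_{P'}$ extends to a
section of $T_{\mathcal I}(a'-1,b'-1)|_\Lambda$. This section annihilates
the ideal of $\Lambda$ generically, and therefore everywhere, because
$\Lambda$ is integral. It thus gives a nonzero homomorphism
$\Omega_\Lambda\to\cO_\Lambda(a'-1,b'-1)$, and Lemma~\ref{lem:poles}
applies.
\end{proof}

\subsection{The arithmetic genus of the conormal curve}
In positive characteristic we need to estimate $\epsilon$. We apply
Castelnuovo's method \cite[Chapter~3]{harris82} to the two projections of
$\Lambda$ simultaneously.

\begin{lemma}\label{lem:pa}
Suppose that $d=d^*\ge5$. Then $p_a\le1+d(d-3)/3$. If no nonzero element
of $V_{1,1}$ vanishes on $\Lambda$, then $p_a\le7d^2/24$.
\end{lemma}

\begin{proof}
Let $\Gamma_1$ and $\Gamma_2$ be the divisors on $\Lambda$ of general
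elements of $V_{1,0}$ and $V_{0,1}$. Each consists of $d$ distinct smooth
points. Let $h_i(a,b)$ be the number of conditions imposed by $\Gamma_i$
on the complete space $H^0(\Lambda,\cO(a,b))$, and let $h^0(a,b)$ be the
dimension of this space. Then
\[
h^0(a,b)-h^0(a-1,b)=h_1(a,b),\qquad h^0(a,b)-h^0(a,b-1)=h_2(a,b).
\]
For large $j$ we have $h^0(j,j)=2jd+1-p_a$, so
\begin{equation}\label{eq:pa}
p_a=\sum_{j\ge0}\bigl(d-h_1(j+1,j)\bigr)
+\sum_{j\ge0}\bigl(d-h_2(j+1,j+1)\bigr).
\end{equation}

The monodromy group of a general hyperplane section of a reflexive curve
is the full symmetric group \cite{bh}. This applies to $C$ and $C^\vee$.
Hence any $h_i(a,b)$ points of $\Gamma_i$ impose independent conditions.
Multiplying sections, we obtain the usual inequality
\begin{equation}\label{eq:subadd}
h_i(a+a',b+b')\ge\min\{d,\ h_i(a,b)+h_i(a',b')-1\}.
\end{equation}

Clearly $h_1(1,0)\ge2$. We claim that $h_1(0,1)\ge3$. Otherwise a nonzero
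element of $V_{0,1}$ vanishes on $\Gamma_1$. Since $d=d^*$, its divisor is
exactly $\Gamma_1$. As $\Gamma_1$ is general, the nets defined by
$V_{1,0}$ and $V_{0,1}$ on the normalization coincide. The Gauss map of
$C$ is then $y\mapsto My$ for an invertible $3\times3$ matrix $M$, and
$y^TMy=0$ on $C$. An invertible matrix of odd size is not skew-symmetric,
so $C$ is a conic. This contradiction proves the claim. By symmetry,
$h_2(0,1)\ge2$ and $h_2(1,0)\ge3$.

Now \eqref{eq:subadd} gives
\[
h_1(j+1,j)\ge\min\{d,3j+2\},\qquad h_2(j+1,j+1)\ge\min\{d,3j+4\}.
\]
Writing $t_+=\max\{t,0\}$, we deduce that
\[
p_a\le\sum_{j\ge0}(d-3j-2)_++\sum_{j\ge0}(d-3j-4)_+ .
\]
For $d=3n$, $3n+1$ and $3n+2$, the right-hand side equals $3n^2-3n+1$,
$3n^2-n$ and $3n^2+n$, respectively. In each case it is at most
$1+d(d-3)/3$.

Suppose that $V_{1,1}$ injects into $H^0(\Lambda,\cO(1,1))$. Then
\[
8\le h^0(1,1)=1+h_2(0,1)+h_1(1,1).
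\]
So either $h_1(1,1)\ge5$ or $h_2(0,1)\ge3$. In the second case
$h_2(1,1)\ge5$ by \eqref{eq:subadd}. Exchanging $C$ and $C^\vee$ if
necessary, we may assume that $h_2(1,1)\ge5$. Then
$h_2(j+1,j+1)\ge\min\{d,4j+5\}$, and \eqref{eq:pa} gives
\[
p_a\le\sum_{j\ge0}(d-3j-2)_++\sum_{j\ge0}(d-4j-5)_+
\le\frac{d^2}6+\frac{d^2}8=\frac{7d^2}{24}.\qedhere
\]
\end{proof}

\subsection{The upper bounds}

\begin{proof}[Proof of assertions \textup{(i)} and \textup{(ii)} of Theorem~A]
Put $N=ad+bd^*$. We first show that
\begin{equation}\label{eq:key}
\dim V_{a,b}>\frac N2+1\quad\Longrightarrow\quad2g\le N+\epsilon .
\end{equation}
This is clear if $2g<N$. If $N\le2g$, then Clifford's theorem and the
Riemann--Roch theorem show that a line bundle of degree $N$ on the
normalization has at most $N/2+1$ independent sections. So a nonzero
element of $V_{a,b}$ vanishes on $\Lambda$. Proposition~\ref{prop:surface}
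then gives $2g-2\le N-2\min\{d,d^*\}+\epsilon$, which proves
\eqref{eq:key}.

Take $a=\lfloor\sqrt{2d^*}\rfloor$ and $b=\lfloor2d/\sqrt{2d^*}\rfloor$.
Then $(a+1)^2>2d^*$ and $(a+1)(b+1)>2d$. Hence
\[
2\dim V_{a,b}\ge(a+1)^2(b+1)>(a+1)d+(b+1)d^*\ge N+2 .
\]
Since $N\le2d\sqrt{2d^*}$, we obtain $g\le d\sqrt{2d^*}$ when $p=0$.

If $d=d^*$, take instead $a=b=\lfloor\sqrt d\rfloor$. Then
$\dim V_{a,a}=(a+1)^3>(a+1)d>ad+1$, so
\[
g\le d^{3/2}+\epsilon/2 .
\]
This completes the proof of (i).

Let $p>2$ and $d=d^*$. We may assume that $d\ge5$, since otherwise
$g\le(d-1)(d-2)/2\le d^{3/2}$. Substituting \eqref{eq:eps} in the last
inequality gives $pg\le(p-1)d^{3/2}+p_a$. Hence
\begin{equation}\label{eq:charp}
g\le d^{3/2}+p_a/p,
\end{equation}
and the first assertion of (ii) follows from Lemma~\ref{lem:pa}.

Now let $d\ge625p^2$. If a nonzero element of $V_{1,1}$ vanishes on
$\Lambda$, then Proposition~\ref{prop:surface} gives $2g-2\le\epsilon$.
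This is equivalent to $p(g-1)\le p_a-1$, and $p_a-1\le d(d-3)/3$ by
Lemma~\ref{lem:pa}. If there is no such element, then \eqref{eq:charp} and
the same lemma give
\[
g\le\frac{d^2}{25p}+\frac{7d^2}{24p}
=\frac{d^2}{3p}-\frac{d^2}{600p}\le\frac{d(d-3)}{3p}.\qedhere
\]
\end{proof}

\subsection{Self-dual curves of maximal genus}

\begin{proof}[Proof of the last assertion of Theorem~A]
Write $d=3n$, so that $p$ divides $n$. Consider the lattice and the
hexagon
\[
M=\{(i,j)\in\Z^2:i\equiv j\bmod p\},\qquad
\Delta=\{(i,j)\in\mathbb R^2:|i|,|j|,|i+j|\le n\}.
\]
The vertices of $\Delta$ lie in $M$. With respect to $M$, the area of
$\Delta$ is $3n^2/p$, and each of its six edges has lattice length $n/p$.
Let
\[
F=\sum_{(i,j)\in\Delta\cap M}c_{ij}x^iy^j,
\]
where the coefficients are general subject to $c_{ij}=c_{-i,-j}$.

The torus $T'$ with character lattice $M$ has coordinates $U=xy$ and
$W=x^p$. Let $C'$ be the divisor defined by $F$ on the toric surface
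associated with $\Delta$ and $M$. We check that $C'$ is smooth.

No edge of $\Delta$ contains two opposite points. So $C'$ avoids the
torus-fixed points and meets the boundary transversely. On $T'$, our
linear system contains
\[
1,\qquad U+U^{-1},\qquad W+W^{-1},\qquad W/U+U/W .
\]
The differentials of these functions span the cotangent space except at
the four points with $U,W\in\{\pm1\}$. A general member avoids these
points. It is smooth at all other points of $T'$ by the usual dimension
count, which is valid in every characteristic.

Being smooth and ample, $C'$ is irreducible. The adjunction formula gives
\[
2g(C')-2=\frac{6n^2}p-\frac{6n}p,
\]
so $g(C')=1+d(d-3)/(3p)$.

Let $C\subset\Pp^2$ be defined by the polynomial $x^ny^nF$, which has
degree $d$ and is not divisible by $x$ or $y$. The map
$(x,y)\mapsto(U,W)$ of tori is finite and purely inseparable, so the
support of $C$ is irreducible. Since $F$ is supported on $M$, we have
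\begin{equation}\label{eq:euler}
x\partial_xF=y\partial_yF=U\partial_UF .
\end{equation}
If $U\partial_UF$ vanished on $C'$, it would be a constant multiple of
$F$, by comparison of Newton polygons. This is impossible, because both
$1$ and $U$ occur in $F$. Thus $C$ is reduced. The dominant rational map
$C\dashrightarrow C'$ is purely inseparable, so $C$ has the same genus as
$C'$ \cite[Proposition~IV.2.5]{hartshorne}.

By \eqref{eq:euler}, the Gauss map of $C$ is
\[
[1:x:y]\longmapsto[-2:x^{-1}:y^{-1}].
\]
It is birational onto its image, so $C$ is reflexive. Finally, $C$ is
invariant under $(x,y)\mapsto(x^{-1},y^{-1})$. Hence the polarity with
matrix $\operatorname{diag}(-2,1,1)$ maps $C$ onto $C^\vee$.
\end{proof}

\section{The geometric genus in higher dimension}

From now on $k=\C$.

\subsection{Tangent vector fields and holomorphic forms}
We first bound the geometric genus by the product of the degrees of
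independent tangent vector fields. It is essential to have this product
in place of a power of the largest degree.

\begin{proposition}\label{prop:fields}
Let $Z\subset\A^N$ be a variety of dimension $m\ge1$ and degree $D$. Let
$\xi_1,\dots,\xi_m$ be polynomial vector fields tangent to $Z$ and
linearly independent at a general point of $Z$. Suppose that the
coefficients of $\xi_j$ have degree at most $t_j$, where
$1\le t_1\le\dots\le t_m$ are integers. Then
\[
p_g(Z)\le m!\,D\,t_1\cdots t_m .
\]
\end{proposition}

\begin{proof}
Let $Y$ be the functorial resolution of the normalization of the closure
$\overline Z\subset\Pp^N$, and let $H$ be the pullback to $Y$ of the
hyperplane class. Each $\xi_j$ extends to a section of
$T_{\Pp^N}(t_j-1)$ tangent to $\overline Z$. In characteristic zero, local
vector fields on a variety lift to its normalization \cite{seidenberg}.
Those on a normal variety lift to its functorial resolution
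\cite[Corollary~4.7]{gkk}. Therefore
\[
\xi_j\in H^0\bigl(Y,T_Y((t_j-1)H)\bigr).
\]

Choose general linear forms $\ell_1,\dots,\ell_m$ on $\Pp^N$, and let
$Y_i\subset Y$ be defined by $\ell_1=\dots=\ell_i=0$. By Bertini's
theorem, $Y_i$ is smooth and irreducible for $i<m$, and $Y_m$ consists of
$D$ points. Fix $i<m$ and put $T_i=t_1+\dots+t_{i+1}$.

Along $Y_i$, each of $d\ell_1,\dots,d\ell_i$ is a section of
$\Omega_Y(H)|_{Y_i}$. Contracting $\xi_1\wedge\dots\wedge\xi_{i+1}$ with
$d\ell_1\wedge\dots\wedge d\ell_i$, we obtain a twisted vector field
\[
\eta\in H^0\bigl(Y_i,T_{Y_i}((T_i-1)H)\bigr).
\]
It is nonzero, because general linear forms through a general point of
$Y$ have general differentials there.

We claim that $H^0(Y_i,K_{Y_i}-T_iH)=0$. The contraction of a section $s$
of this bundle with $\eta$ is a section $\beta$ of
$\Omega^{m-i-1}_{Y_i}(-H)$. For every linear form $\ell$, the product
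$\ell\beta$ is a holomorphic form on the projective manifold $Y_i$, so it
is closed. Comparing two linear forms, we get
$d(\ell'/\ell)\wedge\ell\beta=0$. The differentials $d(\ell'/\ell)$ span
the cotangent space at a general point of $Y_i$, and $\beta$ is not of top
degree. Thus $\beta=0$, and so $s=0$.

For $0\le j<T_i$, restriction to $Y_{i+1}$ and adjunction give
\[
h^0(K_{Y_i}-jH)-h^0(K_{Y_i}-(j+1)H)
\le h^0(K_{Y_{i+1}}-(j+1)H)\le h^0(K_{Y_{i+1}}).
\]
Summing over $j$, we find that $h^0(K_{Y_i})\le T_i\,h^0(K_{Y_{i+1}})$.
Since $h^0(K_{Y_m})=D$ and $T_i\le(i+1)t_{i+1}$, the proposition follows.
\end{proof}

\subsection{Equations of low degree}
We use the following theorem of Walsh \cite[Theorem~1.3]{walsh}, which
refines a result of Chardin and Philippon \cite{cp}. A variety
$Z\subset\A^N$ of codimension $c$ is an irreducible component of the zero
set of $c$ polynomials whose degrees have product at most $\mu\deg Z$.
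Here $\mu$ is a positive integer depending only on $N$. We need these
equations to have independent differentials.

\begin{lemma}\label{lem:equations}
Let $Z\subset\A^N$ be a variety of codimension $c\ge1$ and degree $D$.
There are integers $1\le n_1\le\dots\le n_c$ with
$n_1\cdots n_c\lesssim D$, and polynomials $Q_1,\dots,Q_c\in I(Z)$ with
$\deg Q_j\lesssim n_j$, whose differentials form a basis of the conormal
space of $Z$.
\end{lemma}

\begin{proof}
Let $P_1,\dots,P_c$ be given by Walsh's theorem, with degrees
$n_1\le\dots\le n_c$. Let $(\cO,\m)$ be the local ring of $\A^N$ at the
generic point of $Z$. By the refined B\'ezout theorem
\cite[\S12.3]{fulton}, the length of $\cO/(P_1,\dots,P_c)$ is at most
$n_1\cdots n_c/D\le\mu$. Hence
\[
\m^\mu\subset(P_1,\dots,P_c).
\]

Suppose that $Q_1,\dots,Q_{j-1}$ have been constructed, with independent
differentials along $Z$. The ring $\overline\cO=\cO/(Q_1,\dots,Q_{j-1})$
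is regular of dimension $c-j+1$. Let $\overline\m$ be its maximal ideal.
If $P_1,\dots,P_j$ all belonged to $\overline\m^{\,\mu+1}$, Nakayama's
lemma would give $\overline\m^{\,\mu}\subset(P_{j+1},\dots,P_c)$. This
contradicts the dimension of $\overline\cO$. So one of $P_1,\dots,P_j$ has
order $\nu$ in $\overline\cO$, where $1\le\nu\le\mu$.

Let $y_1,\dots,y_N$ be the coordinates on $\A^N$. The derivations
\[
f\longmapsto
\frac{\partial(Q_1,\dots,Q_{j-1},f)}{\partial(y_{i_1},\dots,y_{i_j})}
\]
have coefficients of degree $\lesssim n_j$. They generate the
$\cO$-module of derivations annihilating $Q_1,\dots,Q_{j-1}$. This module
contains the partial derivatives with respect to a system of parameters
of $\overline\cO$. In characteristic zero, a nonzero form of positive
degree has a nonzero partial derivative. Thus, for each element of
$\overline\cO$ of finite positive order, one of the displayed derivations
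lowers its order by exactly one. After $\nu-1$ such steps we obtain a
polynomial $Q_j$ of degree $\lesssim n_j$ and of order one in
$\overline\cO$, as required.
\end{proof}

\subsection{Legendrian varieties}

\begin{proposition}\label{prop:legendrian}
A Legendrian variety $\Lambda\subset\A^{2m+1}$ of degree $D$ satisfies
$p_g(\Lambda)\lesssim D^{2-1/(m+1)}$.
\end{proposition}

\begin{proof}
Take $Q_1,\dots,Q_{m+1}$ and $n_1,\dots,n_{m+1}$ as in
Lemma~\ref{lem:equations}. Let $j$ be the least index such that $\theta$
lies in the span of $dQ_1,\dots,dQ_j$ along $\Lambda$. By
Lemma~\ref{lem:ham}(a), the fields $\xi_{Q_i}$ with $i<j$ are linearly
independent on $\Lambda$.

By Cramer's rule, there are polynomials $f,b_1,\dots,b_j$ of degree
$\lesssim n_j$, with $f\notin I(\Lambda)$, such that
$f\theta=\sum b_i\,dQ_i$ along $\Lambda$. The polynomial $Q=\sum b_iQ_i$
lies in $I(\Lambda)$, has degree $\lesssim n_j$, and satisfies
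$dQ=f\theta$ along $\Lambda$. By Lemma~\ref{lem:ham}(b), the tangent space
of $\Lambda$ is spanned by tangent fields of degree $\lesssim n_j$. We can
therefore complete $\xi_{Q_1},\dots,\xi_{Q_{j-1}}$ to $m$ independent
tangent fields, the $i$th of which has degree $\lesssim n_i$.

Since $n_{m+1}$ is the largest of the $n_i$,
Proposition~\ref{prop:fields} gives
\[
p_g(\Lambda)\lesssim D\,n_1\cdots n_m
\le D\,(n_1\cdots n_{m+1})^{\frac m{m+1}}
\lesssim D^{2-\frac1{m+1}}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~B]
We first reduce to hypersurfaces. If $N>m+1$, a general linear projection
maps $X$ birationally onto a hypersurface $X'\subset\Pp^{m+1}$. The
hyperplanes containing the centre of projection form a general linear
subspace $\Pi\subset(\Pp^N)^\vee$ of dimension $m+1$. The intersection
$\widehat X\cap(\Pp^N\times\Pi)$ is proper. One of its components maps
birationally onto $\widehat{X'}$, compatibly with $H_1$ and $H_2$. Hence
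$\delta_i(X')\le\delta_i(X)$ for all $i$, and we may replace $X$ by $X'$.

For a hypersurface, $\widehat X$ is birational to $X$. In general
coordinates it meets the chart \eqref{eq:chart} in a Legendrian variety
$\Lambda$. The functions $x_i,z,v_i$ are, up to sign, quotients of Segre
coordinates with a common denominator. Therefore
\[
\deg\Lambda\le(H_1+H_2)^m\cdot\widehat X\le2^me(X),
\]
and Proposition~\ref{prop:legendrian} applies.
\end{proof}

\section{Self-dual hypersurfaces of large genus}

\subsection{Legendrian varieties with an involution}
The change of coordinates in the next lemma is the one used in
\cite{fedorov} for $m=1$.

\begin{lemma}\label{lem:selfdual}
Let $\Lambda\subset\A^m_u\times\A^m_\kappa\times\A^1_s$ be a variety of
dimension $m$ and degree $D$. Suppose that $ds+2\kappa\cdot du$ vanishes
on $\Lambda$ and that $\Lambda$ is invariant under
$(u,\kappa,s)\mapsto(u,-\kappa,-s)$. Then $\Lambda$ is birational to a
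hypersurface $X\subset\Pp^{m+1}$ that is self-dual under a polarity and
has $e(X)\lesssim D$.
\end{lemma}

\begin{proof}
The tangent space of $\Lambda$ at a general point projects isomorphically
onto a Lagrangian subspace $L$ of the $(u,\kappa)$-space. For
$G\in\operatorname{GL}_m$, the substitution
$(u,\kappa)\mapsto(Gu,(G^T)^{-1}\kappa)$ preserves the hypotheses. The
kernel of $Gu+(G^T)^{-1}\kappa$ is the graph of the symmetric matrix
$-(G^TG)^{-1}$. For general $G$, this is a general Lagrangian subspace, so
it is transverse to $L$. We may thus assume that the functions
$u_i+\kappa_i$ have independent differentials on $\Lambda$.

Put
\[
x=u+\kappa,\qquad v=u-\kappa,\qquad
z=s+u\cdot\kappa+\tfrac12(u\cdot u-\kappa\cdot\kappa).
\]
Then $dz-v\cdot dx=ds+2\kappa\cdot du$. On $\Lambda$ we therefore have
$v_i=\partial z/\partial x_i\in\C(x,z)$. So $[1:x:z]$ maps $\Lambda$
birationally onto a hypersurface $X$, with tangent hyperplane
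$[x\cdot v-z:-v:1]$.

In these coordinates the involution is
$(x,z,v)\mapsto(v,x\cdot v-z,x)$. Hence the polarity
$[1:x:z]\mapsto[z:-x:1]$ maps $X$ onto $X^\vee$. The homogeneous
coordinates of the point and of the hyperplane are polynomials of degree
at most two in $u,\kappa,s$. By B\'ezout's theorem,
$\delta_i(X)\le2^mD$.
\end{proof}

\subsection{A configuration of lattice vectors}
Put $n=m+1$. We need many short vectors in $\Z^n$ with few linear
dependencies. We use Katznelson's theorem \cite{katznelson} that the
number of singular $n\times n$ integer matrices with entries at most $R$
in absolute value is $O(R^{n^2-n}\log R)$.

Fix a small $\varepsilon>0$, to be chosen in terms of $m$. From now on,
implied constants may depend on $\varepsilon$. We write $f\asymp g$ if
$f\lesssim g\lesssim f$, and $|b|$ for the maximum norm of $b$.

\begin{lemma}\label{lem:vectors}
For every large $R$ there is a set $\cB\subset\Z^n$ of
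$r\asymp R^n/\log R$ pairwise linearly independent vectors with the
following properties.
\begin{enumerate}
\item[\textup{(a)}] $\sum_{b\in\cB}b=0$ and
$\sum_{b\in\cB}|b|\lesssim rR$.
\item[\textup{(b)}] All but two elements of $\cB$ lie in $[1,R]^n$ and
have odd last coordinate.
\item[\textup{(c)}] At most $\varepsilon r^m$ of the $n$-element subsets
of $\cB$ are linearly dependent.
\end{enumerate}
\end{lemma}

\begin{proof}
The box $[1,R]^n$ contains $\gtrsim R^n$ primitive vectors with odd last
coordinate, and no two of them are proportional. Choose a random set
$\cB_0$ of $r_0=\lfloor\gamma R^n/\log R\rfloor$ such vectors. The expected
number of dependent $n$-element subsets is at most a constant, depending
only on $m$, times
\[
(r_0/R^n)^nR^{n^2-n}\log R\le\gamma r_0^m .
\]
Taking $\gamma$ small, we can fix $\cB_0$ with at most
$\varepsilon r_0^m/2$ such subsets. A dependent $m$-element subset extends
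to $r_0-m$ dependent $n$-element subsets. So $\cB_0$ has $O(r_0^{m-1})$
dependent $m$-element subsets.

Choose an integer vector $b'$ at random in $[1,r_0R]^n$, and put
$b''=-b'-\sum_{b\in\cB_0}b$. Each of $b',b''$ lies in a given proper
subspace with probability at most $1/(r_0R)$. Therefore, with probability
tending to one, the vectors of $\cB=\cB_0\cup\{b',b''\}$ are pairwise
independent. Only $O(r_0^{m-1})$ subsets of size $n$ contain both new
vectors. Hence the expected number of new dependent $n$-element subsets is
$o(r_0^m)$, and a suitable choice of $b'$ exists.
\end{proof}

\subsection{An abelian cover of projective space}

\begin{proof}[Proof of Proposition~C]
Let $\cB$ be as in Lemma~\ref{lem:vectors}, and let $q$ be a prime with
$rR\le q\le2rR$. Let $\lambda_1,\dots,\lambda_n$ be homogeneous
coordinates on $\Pp^m$. Put $\ell_b=b\cdot\lambda$ and
\[
y_i=\prod_{b\in\cB}\ell_b^{\,b_i},\qquad1\le i\le n.
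\]
By (a), the $y_i$ are rational functions on $\Pp^m$, and
\begin{equation}\label{eq:horn}
\sum_i\lambda_i\frac{dy_i}{y_i}=\sum_{b\in\cB}d\ell_b=0 .
\end{equation}

By (b) and (c), the set $\cB\cap[1,R]^n$ contains a basis of $\C^n$. Since
$q>n!R^n$ for large $R$, this basis remains a basis modulo $q$. By Kummer
theory, the field
\[
K'=\C(\Pp^m)(w_1,\dots,w_n),\qquad w_i^q=y_i,
\]
has degree $q^n$ over $\C(\Pp^m)$. By (b), $y_n$ is not a square in
$\C(\Pp^m)$. As $q$ is odd, $w_n$ is not a square in $K'$. Put $K=K'(s)$,
where $s^2=w_n$, and define
\[
u_i=w_i,\qquad\kappa_i=\frac{\lambda_is}{4\lambda_nu_i},\qquad1\le i\le m.
\]
Then $K=\C(u,\kappa,s)$, and \eqref{eq:horn} gives
$ds+2\kappa\cdot du=0$. The nontrivial automorphism of $K/K'$ acts by
$(u,\kappa,s)\mapsto(u,-\kappa,-s)$. These functions thus define a variety
$\Lambda$ satisfying the hypotheses of Lemma~\ref{lem:selfdual}. Let $X$ be
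the resulting self-dual hypersurface.

We first bound $e(X)$. Let $\pi:Y\to\Pp^m$ be the normalization of $\Pp^m$
in $K$. The poles of $u_i,\kappa_i,s$ are bounded by $\pi^*E$, where
\[
E=\{\lambda_n=0\}+\frac2q\sum_{b\in\cB}|b|\,\{\ell_b=0\}.
\]
By (a), $\deg E\lesssim1$. The functions on $\Lambda$ given by polynomials
of degree at most $j$ lie in $H^0(Y,\lfloor j\pi^*E\rfloor)$. Letting
$j\to\infty$, we get $\deg\Lambda\le(\pi^*E)^m=2q^n(\deg E)^m$. Hence
\begin{equation}\label{eq:esmall}
e(X)\lesssim q^n .
\end{equation}

Next we construct holomorphic forms. For $a\in\{0,\dots,q-1\}^n$, let
$c_b\in[0,1)$ be the fractional part of $-(a\cdot b)/q$, and put
$\sigma(a)=\sum_bc_b$. By (a), $\sigma(a)$ is an integer. Let
$\Omega\in H^0(\Pp^m,K_{\Pp^m}(n))$ be a generator. For a homogeneous
polynomial $Q$ of degree $\sigma(a)-n$, put
\[
\omega_{a,Q}=Q\prod_{b\in\cB}\ell_b^{-c_b}\cdot\Omega .
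\]
This is $w_1^{a_1}\cdots w_n^{a_n}$ times a rational $m$-form on $\Pp^m$,
so it is a rational $m$-form of the field $K'$. Different values of $a$
correspond to different characters of the Galois group. A rational form of
top degree is holomorphic on a smooth projective model if and only if it is
square integrable.

Let $J\subset\C[\lambda]$ be the saturation of the ideal generated by the
products $\prod_{b\notin S}\ell_b$, where $S\subset\cB$ runs over the bases
of $\C^n$. If $Q\in J$, then locally on $\Pp^m$ the function
$|Q|\prod_b|\ell_b|^{-c_b}$ is bounded by a constant times
\[
\sum_S\prod_{b\in S}|\ell_b|^{-c_b}.
\]
Each term is locally square integrable, since the hyperplanes in $S$ cross
normally and $c_b<1$. Consequently
\begin{equation}\label{eq:pgsum}
p_g(X)\ge\sum_a\dim J_{\sigma(a)-n}.
\end{equation}

To estimate the right-hand side, fix $b_0\in\cB$. Call an $m$-element
subset $S'\subset\cB\setminus\{b_0\}$ \emph{good} if $S'\cup\{b\}$ is a
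basis for every $b\in\cB\setminus S'$. For good $S'$, the product of the
$\ell_b$ with $b\notin S'\cup\{b_0\}$ lies in $J_{r-n}$. It is nonzero at
the point of $\Pp^m$ cut out by $S'$, and it vanishes at the points cut out
by all other good subsets. These products are therefore linearly
independent.

By (c), at most $n\varepsilon r^m$ of the $\binom{r-1}m$ subsets are not
good. Since $\dim\C[\lambda]_{r-n}=\binom{r-1}m$, the codimension of
$J_{r-n}$ is at most $n\varepsilon r^m$. The ideal $J$ is saturated, so the
Hilbert function of $\C[\lambda]/J$ is nondecreasing. As $\sigma(a)\le r$,
we conclude that
\[
\dim J_{\sigma(a)-n}\ge\binom{\sigma(a)-1}m-n\varepsilon r^m
\qquad\text{whenever }\sigma(a)\ge n .
\]
Choose $\varepsilon$ so small that the right-hand side is $\gtrsim r^m$
whenever $\sigma(a)\ge r/4$ and $R$ is large.

For each $b\in\cB\cap[1,R]^n$, the mean of $c_b$ over all $a$ is
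$(q-1)/(2q)$. Thus the mean of $\sigma(a)$ is at least $r/3$ for large $R$.
It follows that $\sigma(a)\ge r/4$ for at least one ninth of the vectors
$a$. By \eqref{eq:pgsum},
\[
p_g(X)\gtrsim q^nr^m .
\]

Finally, $q\asymp rR$ and $r\asymp R^n/\log R$ give
$q^n\asymp r^{m+2}\log r$. Therefore
\[
p_g(X)\gtrsim\frac{(q^n)^{2-\frac2{m+2}}}{\log q}.
\]
As $R\to\infty$, the genus tends to infinity, and so does $e(X)$ by
Theorem~B. The proposition now follows from \eqref{eq:esmall}.
\end{proof}

\end{document}
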